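\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cNK}{\mathcal{N}K}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\title{$K_1$-regularity for finite quotient singularities,\\ without the classification of space form groups}
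\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Shen proved that a $K_1$-regular complex variety with finite quotient singularities is smooth, provided that its singular locus lies in an affine closed subvariety. The main step, their answer to a question of Fogarty, uses the Zassenhaus--Vincent--Wolf classification of fixed-point free representations and a theorem of Jamet on surfaces. We give a proof that uses neither. A calculation with quaternions and some textbook group theory replace the classification, and a sum of traces replaces Jamet's theorem.
\end{abstract}
\maketitle

\section{Introduction}

A scheme $X$ is \emph{$K_q$-regular} if $K_q(X)\to K_q(X\times\bA^r)$ is bijective for every $r$. Regular schemes have this property \cite{Quillen}, and one would like to know when it forces regularity. For an affine variety of dimension $d$ in characteristic zero, $q=d+1$ suffices; this was conjectured by Vorst and proved by Corti\~nas, Haesemeyer and Weibel \cite{CHW}. Special singularities need much less. Shen showed that $q=2$ suffices for affine local complete intersections \cite{Shen}, and Haesemeyer and Henderson-Walshe that $q=1$ suffices for simplicial affine toric varieties \cite{HHW}. Satriano and Shen extended the last result as follows.

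\begin{theorem}[{\cite[Theorem 1.1]{SS}}]\label{thm:main}
Let $X$ be a complex variety with finite quotient singularities whose singular locus lies in an affine closed subvariety. Then $X$ is $K_1$-regular if and only if it is smooth.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The hypothesis on the singular locus is necessary by the examples of \cite[Theorem 1.2]{SS}, which we do not revisit. The difficulty lies in the next statement, which answers a question of Fogarty \cite{Fogarty}.

\begin{theorem}[{\cite[Theorem 1.5]{SS}}]\label{thm:fogarty}
A complex variety $X$ with finite quotient singularities is smooth if and only if the map $\Omega^1_X\to\Omega^{[1]}_X$ from K\"ahler forms to reflexive forms is onto.
\end{theorem}

Fogarty treated quotients by abelian groups, and Jamet \cite{Jamet} treated surfaces. To our knowledge, the only previous proof of the general case is that of \cite{SS}. It first reduces to a linear group acting freely away from the origin. It then takes the six families of such groups, with the list of their irreducible fixed-point free representations \cite{Zassenhaus,Wolf}, and checks case by case that each representation of dimension at least two is induced from a two-dimensional one or from a monomial one of prime dimension. Jamet's theorem handles the former and an explicit form handles the latter.

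We keep this outline and remove both of its large inputs. Proposition~\ref{prop:structure} reaches the same two cases directly, without determining the groups or their representations. Its key ingredient is Lemma~\ref{lem:plane}: if the elements of order three do not commute, then they have a common invariant plane. This is a piece of linear algebra, and it is all that we need to know about the non-solvable groups. In dimension two, Proposition~\ref{prop:surface} produces the required form by averaging $\tr(g^m)$, where $m$ is the number of scalars in the group. The group theory that we quote is listed in \S\ref{sec:groups}.

\subsection*{Attribution}
The reduction to fixed-point free groups is from \cite{Jamet} and \cite{SS}. Lemma~\ref{lem:block} merges Lemmas 3.6 and 3.7 of \cite{SS}. The test in Lemma~\ref{lem:euler} and the form in Proposition~\ref{prop:monomial} are from \cite[Proposition 3.11]{SS}, although we obtain the form without a presentation of the group. Section~\ref{sec:K} is a shortened version of \cite[\S4]{SS}. All of these steps are proved again below.

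The conclusions of \S\ref{sec:structure} are known consequences of the classification, so our contribution there is the argument. The use of the quadratic equation satisfied by a fixed-point free element of order three is familiar from work of Zhurtov and Mazurov \cite{Zhurtov,ZM,Mazurov}. Allcock \cite{Allcock} uses the binary tetrahedral group and the Hurwitz quaternions in his simplified proof of the classification of the groups. See also \cite{Meierfrankenfeld} for the perfect case.

\section{Background}

\subsection{Cotorsion on finite quotients}\label{sec:forms}
For a normal complex variety $X$, put $\Omega^{[1]}_X=(\Omega^1_X)^{\vee\vee}$ and
\[
\cC_X=\coker\bigl(\Omega^1_X\to\Omega^{[1]}_X\bigr).
\]
This sheaf commutes with analytification, so its vanishing at a point depends only on the analytic germ there. The germ of a finite quotient singularity is that of $V/G$ at the origin, for a finite group $G\subset\GL(V)$ which is \emph{small}, meaning that it contains no pseudo-reflections \cite{Cartan,Prill}.

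The reflexive $1$-forms on $V/G$ are the $G$-invariant polynomial $1$-forms on $V$ \cite[Lemma 1.8]{Steenbrink}. Call such a form \emph{K\"ahler} if it equals $\sum a_i\,db_i$ with $a_i,b_i\in\CC[V]^G$. Then $\cC_{V/G}$ is the sheaf of the module
\[
C_G(V)=\{\text{invariant $1$-forms}\}/\{\text{K\"ahler forms}\}.
\]
We grade forms by giving both a linear function and its differential degree one. The module $C_G(V)$ is graded, so its support contains the origin unless it is zero.

\subsection{$NK$-groups}\label{sec:NK}
Write $NK_q(X)=\coker(K_q(X)\to K_q(X\times\bA^1))$, and let $\cNK_q$ be the associated Zariski sheaf on a complex variety $X$. We use three general results, all of which are also used in \cite{SS}.
\begin{enumerate}
\item[(K1)] The sheaves $\cNK_q$ are quasi-coherent and vanish on the smooth locus. Their sections on an affine open $\Spec R$ are the groups $NK_q(R)$, and there is a convergent spectral sequence $H^p(X,\cNK_q)\Rightarrow NK_{q-p}(X)$. See \cite{vdK,TT,CHWW} and the summary in \cite[\S2.4]{Shen}.
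\item[(K2)] For a commutative $\QQ$-algebra $R$, the group $NK_1(R)$ has a direct summand
\[
\coker\bigl(\Omega^1_{R/\QQ}\to H^0_{\cdh}(R,\Omega^1_{/\QQ})\bigr)\otimes_\QQ t\QQ[t].
\]
This is part of \cite[Theorem 0.4]{CHWW}.
\item[(K3)] If $\Spec R$ is a complex variety with finite quotient singularities, then $H^1_{\cdh}(R,\cO)=0$, and $H^0_{\cdh}(R,\Omega^1_{/\CC})$ is the module of reflexive $1$-forms. This is \cite[Theorem 5.3]{DB}, restated using the comparison of the Du Bois complex with cdh cohomology \cite[Lemma 2.1]{Shen}.
\end{enumerate}

\subsection{Fixed-point free groups}\label{sec:groups}
We use the following textbook facts about finite groups.
\begin{enumerate}
\item[(G1)] A $p$-group whose abelian subgroups are cyclic is cyclic or generalized quaternion \cite[Theorem 6.11]{Isaacs}.
\item[(G2)] If $N_G(Q)/C_G(Q)$ is a $p$-group for every $p$-subgroup $Q$, then $G$ has a normal $p$-complement (Frobenius, \cite[Theorem 5.26]{Isaacs}). A group with cyclic Sylow subgroups is solvable \cite[Corollary 5.15]{Isaacs}.
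\item[(G3)] In a solvable group, the Fitting subgroup (the largest nilpotent normal subgroup) contains its centralizer \cite[Theorem 6.1.3]{Gorenstein}.
\item[(G4)] A finite subgroup of $\SL_2(\CC)$ is cyclic, binary dihedral, or one of the binary tetrahedral, octahedral and icosahedral groups $2T$, $2O$, $2I$. In particular, a non-abelian one generated by elements of order three is $2T$ or $2I$.
\end{enumerate}
If $e_1,e_2,e_3\in M_2(\CC)$ are the quaternion units, with $e_k^2=-1$ and $e_1e_2=-e_2e_1=e_3$, then
\[
2T=\{\pm1,\ \pm e_1,\ \pm e_2,\ \pm e_3,\ \tfrac12(\pm1\pm e_1\pm e_2\pm e_3)\}.
\]
The faithful irreducible representations of $2T$ are $\CC^2$ and its twists by the two characters of order three. The group $2I$ contains $2T$, and the traces of its elements are $0,\pm1,\pm2$ and $\frac12(\pm1\pm\sqrt5)$.

A finite group $G\subset\GL(V)$ is \emph{fixed-point free} if no $g\ne1$ fixes a non-zero vector. Equivalently,
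\begin{equation}\label{eq:free}
\text{two elements of $G$ that agree on a non-zero vector are equal.}
\end{equation}
Thus each subgroup acts faithfully on each non-zero subspace that it preserves. Applying this to eigenlines shows that abelian subgroups of $G$ are cyclic, and that all eigenvalues of an element of order $k$ are primitive $k$-th roots of unity. By (G1), the $p$-subgroups of $G$ are cyclic or generalized quaternion. We use these consequences without further comment.

\section{Invariant forms that are not K\"ahler: proof of Theorem~\ref{thm:fogarty}}

We study a counterexample of least dimension. In \S\ref{sec:reduction} we show that it is fixed-point free and has no blocks, and in \S\ref{sec:structure} that it is two-dimensional or monomial of prime dimension. In \S\ref{sec:construct} we find a non-K\"ahler form in both cases.

\subsection{Reduction to fixed-point free groups without blocks}\label{sec:reduction}
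A \emph{block} for a finite group $G\subset\GL(V)$ will mean a subspace $W$ with $2\le\dim W<\dim V$ such that the sum of the distinct translates $gW$ is direct. Note that lines are excluded, and that $W$ may be $G$-stable.

\begin{lemma}\label{lem:block}
If $W$ is a block with stabilizer $H$, then restriction gives a surjection $C_G(V)\to C_H(W)$.
\end{lemma}

\begin{proof}
K\"ahler forms restrict to K\"ahler forms, so it suffices to extend an $H$-invariant $1$-form $\eta$ on $W$ to a $G$-invariant form on $V$. Choose a $G$-stable complement to the sum of the translates of $W$. Let $\rho\colon V\to W$ be the projection killing this complement and the other translates; it is $H$-equivariant. The form $\sum_{Hg\in H\backslash G}(\rho g)^*\eta$ is $G$-invariant. It restricts to $\eta$, because $\rho g$ vanishes on $W$ for $g\notin H$.
\end{proof}

\begin{proposition}\label{prop:reduction}
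Let $G\subset\GL(V)$ be a non-trivial small group with $C_G(V)=0$, and suppose that $\dim V$ is minimal among such groups. Then $G$ is fixed-point free and has no blocks.
\end{proposition}

\begin{proof}
Suppose that some $v\ne0$ has stabilizer $H\ne1$, and write $V=\CC v\oplus W$ as $H$-modules. Then $H$ is a non-trivial small subgroup of $\GL(W)$, and in particular $\dim W\ge2$. By minimality $C_H(W)\ne0$, so $C_H(V)\ne0$ by Lemma~\ref{lem:block}. The support of $\cC_{V/H}$ therefore contains the origin. It also contains the image of $v$, since translation by $v$ commutes with $H$. At that point $V/H\to V/G$ is a local analytic isomorphism, contradicting $C_G(V)=0$. Hence $G$ is fixed-point free.

Now suppose that $W$ is a block, with stabilizer $H$. Then $H\ne1$, for otherwise $\sum_{g\in G}gw$ would be a non-zero fixed vector for any $0\ne w\in W$. The group $H$ is fixed-point free on $W$, hence small. So $C_H(W)\ne0$ by minimality, contradicting Lemma~\ref{lem:block}.
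\end{proof}

\subsection{Reduction to planes and monomial groups}\label{sec:structure}
In this subsection $G\subset\GL(V)$ is fixed-point free. An element $x\in G$ of order three satisfies $x^2+x+1=0$. Put
\[
s_x=2x+1=x-x^{-1},\qquad\text{so that}\qquad s_x^2=-3,\quad s_{x^{-1}}=-s_x.
\]
Two elements $x,y$ of order three commute only if $y=x^{\pm1}$. We write $\{a,b\}=ab+ba$ and $[a,b]=ab-ba$.

\begin{lemma}\label{lem:pair}
Let $x,y\in G$ have order three. Then $\frac12\{s_x,s_y\}$ is a scalar or has square $5$. If $x$ and $y$ do not commute, then $\langle x,y\rangle$ contains a copy of $2T$.
\end{lemma}

\begin{proof}
If $x$ and $y$ commute, then $s_y=\pm s_x$ and we are done. Otherwise let $v$ be an eigenvector of $xy$. Then $yv$ is proportional to $x^{-1}v$, so by the quadratic equation
\[
P=\CC v+\CC yv=\CC v+\CC x^{-1}v
\]
is stable under both $y$ and $x$. The non-abelian group $\langle x,y\rangle$ acts faithfully on $P$. Hence $P$ is a plane on which neither generator is scalar, and both have trace $-1$ and determinant $1$ there. By (G4), $\langle x,y\rangle$ is $2T$ or $2I$, which proves the second claim.

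Let $t$ be the trace of $xy$ on $P$. The trace of $xy^{-1}=-x-xy$ is $1-t$. Both numbers occur among the traces of $2I$, so $t\in\ZZ$ or $2t-1=\pm\sqrt5$. The eigenvalues of $xy$ on $V$ are Galois conjugate to one another, so those of the diagonalizable operator $\tau=xy+(xy)^{-1}$ are Galois conjugates of $t$. Thus $2\tau-1$ is a scalar or has square $5$. Finally, $(xy)^{-1}=(1+y)(1+x)$ gives $\frac12\{s_x,s_y\}=2\tau-1$.
\end{proof}

\begin{lemma}\label{lem:plane}
If the elements of order three in $G$ do not all commute, then they preserve a common plane.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pair}, $G$ has a subgroup $T\simeq2T$. In the two non-trivial twists of $\CC^2$, elements of order three have the eigenvalue $1$. Hence $V=\CC^2\otimes U$, with $T$ acting in the standard way on the first factor. Every endomorphism of $V$ has a unique expression
\[
u_0+e_1u_1+e_2u_2+e_3u_3,\qquad u_i\in\End(U),
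\]
where the $u_i$ commute with the $e_k$. Call $u_0$ its \emph{real part}. Below, $k$ and $l$ range over $1,2,3$.

\medskip
\noindent\textbf{Step 1: if $z\in G$ has order three, then $s_z$ has real part zero.}
Write $s_z=u_0+\sum e_ku_k$ and put
\[
a_k=\tfrac12\{e_k,s_z\}=e_ku_0-u_k.
\]
As $x$ runs over the eight elements of order three in $T$, the operator $s_x$ runs over $\pm e_1\pm e_2\pm e_3$. By Lemma~\ref{lem:pair}, each operator $\pm a_1\pm a_2\pm a_3$ is a scalar or has square $5$. If one of them is a scalar, then its $e_1$-coefficient $\pm u_0$ vanishes and we are done. So suppose that all eight have square $5$. Comparing these squares gives, for $k\ne l$,
\[
0=\{a_k,a_l\}=\{u_k,u_l\}-e_k\{u_0,u_l\}-e_l\{u_0,u_k\}.
\]
Thus $u_0,u_1,u_2,u_3$ anticommute pairwise. The $e_3$-coefficient of the equation $s_z^2=-3$ reads $\{u_0,u_3\}+[u_1,u_2]=0$, so $u_1u_2=0$. In the same way, $u_ku_l=0$ whenever $k\ne l$.

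The element $z$ does not centralize $T$, since it cannot be a power of every element of order three in $T$. So some $u_k$ is non-zero, say $u_1$. The operator $[e_1,s_z]=2(e_3u_2-e_2u_3)$ kills the image of $u_1$. By \eqref{eq:free}, $e_1z=ze_1$, and therefore $u_2=u_3=0$.

Put $z'=e_2ze_2^{-1}$. Then $s_z=u_0+e_1u_1$ and $s_{z'}=u_0-e_1u_1$, so $\langle z,z'\rangle$ centralizes $e_1$. Since abelian subgroups are cyclic, the only elements of order four in $G$ that commute with $e_1$ are $\pm e_1$. Hence $\langle z,z'\rangle$ contains no copy of $2T$. By Lemma~\ref{lem:pair}, $z$ and $z'$ commute, so $s_{z'}=\pm s_z$. As $u_1\ne0$, this forces $u_0=0$.

\medskip
\noindent\textbf{Step 2: the coefficients of all the $s_z$ commute with one another.}
Let $\fg\subset\End(V)$ be the span of the $s_z$. It is stable under conjugation by $G$, and its elements have real part zero. It is also closed under brackets, because
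\[
[s_z,w]=2(z^{-1}wz-zwz^{-1}).
\]
If $w=\sum e_ku_k$ lies in $\fg$, then so does $e_ku_k=\frac12(w+e_kwe_k^{-1})$. So does $e_1u_k$, since conjugation by $\frac12(-1+e_1+e_2+e_3)\in T$ permutes the $e_k$ cyclically. Hence, if $u$ and $u'$ are coefficients of any two elements of $\fg$, then $\fg$ contains $[e_1u,e_1u']=-[u,u']$. This operator equals its real part, so it is zero.

\medskip
The coefficients therefore have a common eigenvector $\xi\in U$, and every $z=\frac12(s_z-1)$ preserves the plane $\CC^2\otimes\xi$.
\end{proof}

\begin{lemma}\label{lem:solvable}
If the elements of order three in $G$ all commute, then $G$ is solvable.
\end{lemma}

\begin{proof}
The hypothesis passes to subgroups, so it suffices to rule out that $G$ is perfect and non-trivial. Suppose that it is. We check the condition of Frobenius' theorem for a prime $p$ dividing $|G|$. This gives a non-trivial quotient of $G$ which is a $p$-group, a contradiction.

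If $3$ divides $|G|$, take $p=3$. The subgroup of order three is unique, hence normal, hence central because $G$ is perfect. The automorphisms of a cyclic $3$-group that fix its elements of order three form a $3$-group, so the condition holds.

Otherwise let $p$ be the least prime dividing $|G|$. If $Q$ is a cyclic or generalized quaternion $p$-group, then each prime factor of $|\Aut Q|$ is at most $p$ or equals $3$. Of these primes only $p$ divides $|G|$, so the condition holds again.
\end{proof}

\begin{proposition}\label{prop:structure}
Suppose that $G$ has no blocks and $\dim V\ge3$. Then $\dim V$ is a prime $p$, and in a suitable basis $G$ is monomial and permutes the coordinate lines through a cyclic group of order $p$.
\end{proposition}

\begin{proof}
The group $G$ is non-abelian, since a stable plane would be a block. We first choose a normal subgroup $N$ such that either
\begin{enumerate}
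\item[(a)] $N$ preserves a plane $P$ and has a non-abelian Sylow $2$-subgroup, or
\item[(b)] $N$ is abelian and does not consist of scalars.
\end{enumerate}
If the elements of order three do not all commute, they generate a subgroup satisfying (a), by Lemmas~\ref{lem:pair} and~\ref{lem:plane}. Otherwise $G$ is solvable, and we take its Fitting subgroup, which is not scalar by (G3). This subgroup is the product of its Sylow subgroups. So it is either cyclic, and (b) holds, or the product of a cyclic group and a generalized quaternion group. In the last case it has an abelian subgroup of index two. The translates of a common eigenvector of that subgroup span a plane, and (a) holds.

\medskip
\noindent\textbf{Case (a)} is impossible. The $N$-module $P$ is faithful, hence irreducible. Since $G$ permutes the isotypic components of $N$ and has no blocks, $V=P\otimes U$ with $N$ acting on the first factor and $\dim U\ge2$. Conjugation on $\End_N(V)=\End(U)$ defines a homomorphism $G/N\to\PGL(U)$. Let $\Gamma$ be its image.

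A Sylow $2$-subgroup $Q$ of $G$ has a cyclic subgroup $Q_0$ of index two. As $Q\cap N$ is non-abelian, $Q=Q_0(Q\cap N)$. Hence all Sylow subgroups of $G/N$, and of $\Gamma$, are cyclic, and $\Gamma$ is solvable by (G2). If $\Gamma\ne1$, a minimal normal subgroup of $\Gamma$ is elementary abelian, hence cyclic; let $h\in\GL(U)$ represent a generator. If $\Gamma=1$, let $h$ be any non-scalar diagonalizable operator on $U$. In both cases $h$ is diagonalizable and non-scalar, and $G$ normalizes the algebra $\CC[h]\subset\End(V)$. So $G$ permutes the eigenspaces of $h$ on $V$. These have the form $P\otimes U'$ with $0\ne U'\ne U$, so they are blocks, a contradiction.

\medskip
\noindent\textbf{Case (b)} gives the conclusion. The common eigenspaces of $N$ are proper subspaces permuted by $G$, so they are lines. Take them as coordinate lines, and let $D\ne G$ be the normal subgroup of diagonal elements. If $g$ preserves one coordinate line, then $gng^{-1}$ and $n$ agree on it for all $n\in N$. By \eqref{eq:free}, $g$ centralizes $N$, so $g\in D$. Thus $G/D$ permutes the coordinate lines freely.

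Choose a subgroup $H/D\subset G/D$ of prime order $p$ and a coordinate line $L$. The space $W=\sum_{g\in H}gL$ has dimension $p$, and its translates by distinct cosets of $H$ are spanned by disjoint sets of coordinate lines. Since $W$ is not a block, $W=V$ and $H=G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fogarty}}\label{sec:construct}
Let $G\subset\GL(V)$ be non-trivial and fixed-point free, and let $\mu_m$ be its subgroup of scalars. Write $\iota_E$ for contraction with the Euler field $E=\sum x_j\,\partial/\partial x_j$.

\begin{lemma}\label{lem:euler}
A non-zero invariant $1$-form $\eta$ of degree $m$ with $\iota_E\eta=0$ is not K\"ahler.
\end{lemma}

\begin{proof}
Homogeneous invariants have degree divisible by $m$. A K\"ahler form of degree $m$ is therefore $df$ with $f$ of degree $m$, and $\iota_E\,df=mf$.
\end{proof}

\begin{proposition}\label{prop:surface}
If $\dim V=2$, then $C_G(V)\ne0$.
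\end{proposition}

\begin{proof}
Suppose first that $G$ is abelian, hence cyclic of some order $n$. In suitable coordinates a generator multiplies $x_1$ by a primitive $n$-th root of unity $\zeta$ and $x_2$ by $\zeta^{-a}$, where $0<a<n$. The invariant monomial $x_1^ax_2$ has no non-constant proper invariant divisor. So the K\"ahler forms of bidegree $(a,1)$ are the multiples of $d(x_1^ax_2)$, and the invariant form $x_1^a\,dx_2$ is not one of them.

Now let $G$ be non-abelian. The centralizer in $\GL_2(\CC)$ of a non-scalar element of $G$ is a maximal torus, and distinct maximal tori meet in the scalars. Hence $G$ is a union of $r\ge2$ cyclic groups, each strictly containing $\mu_m$, any two of which meet in $\mu_m$. Each of these groups acts by two faithful characters and has order greater than $m$, so the sum of $\tr(g^m)$ over it is zero. Adding these sums counts every scalar $r$ times, so
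\[
\sum_{g\in G}\tr(g^m)=-2m(r-1)<0.
\]
If $g$ has eigenvalues $\alpha$ and $\beta$, then
\[
\tr(g^m)=\sum_{i=0}^{m}\alpha^i\beta^{m-i}-\sum_{i=1}^{m-1}\alpha^i\beta^{m-i}.
\]
The first sum is the trace of $g^*$ on polynomials of degree $m$, and the second is its trace on $2$-forms of degree $m$. Averaging over $G$, we find that in degree $m$ the invariant $2$-forms have larger dimension than the invariant polynomials. In particular, there is a non-zero invariant form $f\,dx_1\wedge dx_2$ of degree $m$. Lemma~\ref{lem:euler} applies to its Euler contraction $f\,(x_1\,dx_2-x_2\,dx_1)$.
\end{proof}

\begin{proposition}\label{prop:monomial}
Suppose that $\dim V$ is a prime $p$, and that $G$ is monomial and permutes the coordinate lines through a cyclic group of order $p$. Then $C_G(V)\ne0$.
\end{proposition}

\begin{proof}
Let $D$ be the diagonal subgroup, and define a character $\lambda$ of $G$ by $g^*(x_1\cdots x_p)=\lambda(g)\,x_1\cdots x_p$. An element $g\notin D$ has characteristic polynomial $t^p-\lambda(g)$, so $\lambda(g)=g^p$ lies in $\mu_m$. It is not of the form $c^p$ with $c\in\mu_m$, for then $c$ would be an eigenvalue of $g$, and $g=c$ by \eqref{eq:free}. In particular, $p$ divides $m$.

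The elements outside $D$ generate $G$, so $\lambda$ takes values in $\mu_m$. The character $\lambda^{m/p}\colon G\to\mu_p$ is non-trivial on every element outside $D$. As $D$ has index $p$, the kernel of this character is exactly $D$.

Fix $b\notin D$ and put $\zeta=\lambda(b)^{m/p}\ne1$. Index the coordinates by $\ZZ/p$ so that $b^*x_j$ is a multiple of $x_{j+1}$. The polynomial form
\[
\eta=(x_1\cdots x_p)^{m/p}\sum_{j\in\ZZ/p}\zeta^j\,\frac{dx_j}{x_j}
\]
is fixed by $D$ and by $b$, and has degree $m$. Since $\sum\zeta^j=0$, we have $\iota_E\eta=0$, and Lemma~\ref{lem:euler} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fogarty}]
If $X$ is smooth, then $\cC_X=0$. Suppose that $\cC_X=0$ and that $X$ has a singular point. By \S\ref{sec:forms}, there is a non-trivial small group $G\subset\GL(V)$ with $C_G(V)=0$. Necessarily $\dim V\ge2$, and we take $\dim V$ minimal. By Proposition~\ref{prop:reduction}, $G$ is fixed-point free and has no blocks. Proposition~\ref{prop:surface} excludes $\dim V=2$, and Propositions~\ref{prop:structure} and~\ref{prop:monomial} exclude $\dim V\ge3$.
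\end{proof}

\section{From cotorsion to $NK_1$: proof of Theorem~\ref{thm:main}}\label{sec:K}

\begin{lemma}\label{lem:affine}
Let $\Spec R$ be a complex variety with finite quotient singularities. If $NK_1(R)=0$, then $\Spec R$ is smooth.
\end{lemma}

\begin{proof}
The sequence
\[
0\to\Omega^1_{\CC/\QQ}\otimes_\CC\cO\to\Omega^1_{/\QQ}\to\Omega^1_{/\CC}\to0
\]
is exact on smooth varieties. By resolution of singularities, it gives an exact sequence of cdh sheaves. Since cdh cohomology commutes with direct sums, (K3) shows that the first term has no $H^1$ on $\Spec R$. So the second arrow in
\[
\Omega^1_{R/\QQ}\to H^0_{\cdh}(R,\Omega^1_{/\QQ})\to H^0_{\cdh}(R,\Omega^1_{/\CC})
\]
is onto. The first is onto by (K2). The composite factors through $\Omega^1_{R/\CC}$, and its target is the module of reflexive $1$-forms by (K3). Now apply Theorem~\ref{thm:fogarty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
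Smooth varieties are $K_1$-regular \cite{Quillen}. For the converse, let $Z$ be an affine closed subvariety containing $\Sing(X)$. A quasi-coherent sheaf $\cF$ that vanishes off $Z$ is the increasing union of its subsheaves killed by the powers of the ideal of $Z$. Each of these is a quasi-coherent sheaf on an infinitesimal thickening of $Z$, which is affine. Cohomology on the noetherian scheme $X$ commutes with such unions. Hence $H^p(X,\cF)=0$ for $p>0$, and $H^0(X,\cF)=0$ only if $\cF=0$.

By (K1), this applies to every $\cNK_q$, and the spectral sequence gives $NK_1(X)=H^0(X,\cNK_1)$. If $X$ is $K_1$-regular, this group vanishes, so $\cNK_1=0$. Then $NK_1(R)=0$ for every affine open $\Spec R\subset X$, and $X$ is smooth by Lemma~\ref{lem:affine}.
\end{proof}

\end{document}
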